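\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{{\rm d}}
\newcommand{\F}{{\cal F}}
\newcommand{\Lo}{{\cal L}}

\begin{document}
\title{A Reciprocity Law for Best Choice\\ from the Planar Poisson Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We consider best-choice problems in which the horizon is the least of $k$ uniform variables and the sample comes from an unknown translate of a $d$-dimensional simplex. In the Poisson setting the problems $(k,d)$ and $(d,k)$ are shown to be equivalent, for every size of the problem and for all real parameters. The Petruccelli--Porosinski--Samuels coincidence is the case $\{k,d\}=\{0,1\}$. We solve the problems in closed form, find the limits of the discrete-time minimax values, and prove that the triangle is least favourable among convex polygons.

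\section{Introduction}

Two variations of the full-information game of Gilbert and Mosteller \cite{GM} have the same limit value $v_P=0.4352\ldots$ In Porosinski's problem \cite{Por} the distribution of the observations is known, but their number is uniform on $\{1,\ldots,n\}$. In Petruccelli's problem \cite{Pet} there are exactly $n$ observations, drawn from a unit interval whose position is unknown. Samuels \cite{Sam} asked why the values agree. Gnedin \cite{G} formulated both problems for the planar Poisson process (PPP) in a rectangle of area $t$, with a hidden vertical cut (VC) in the first and a hidden horizontal cut (HC) in the second. His main theorem says that the two problems are governed by the same Markov chain, so that their values agree for every $t$.

We show that this identity is one case of a symmetry between uncertainty about time and uncertainty about location. Let $K\subset\mathbb R^d$ be a convex polytope with a marked facet. Points $X_j=\theta+\xi_j$ are observed one by one, where the $\xi_j$ are independent and uniform in $K$, and $\theta\in\mathbb R^d$ is unknown. The number of points is $N=\lceil nV\rceil$, where $V$ is independent of the sample and
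$$\Pp(V>s)=(1-s)^k,\qquad 0\le s<1 .$$
Thus $N=n$ for $k=0$, and for integer $k\geq1$ the horizon is the least of $k$ uniform indices. The observer wins by stopping at that one of the $N$ points which is closest to the hyperplane of the marked facet of $\theta+K$. Put
$$w_n(k,K)=\sup_\tau\inf_\theta\ \Pp_\theta(\tau \mbox{ wins}).$$
We write $w_n(k,d)$ when $K$ is a $d$-simplex, and $w_n(k,0)$ for the value of the problem with a known continuous distribution. Porosinski's value is $w_n(1,0)$ and Petruccelli's is $w_n(0,1)$.

The Poisson counterpart, defined in Section 2.2 for all $k,d\in[0,\infty]$, has $k$ vertical and $d$ horizontal cuts when the parameters are integers. Let $v_{k,d}(t)$ be its value. Our main result (Theorem 2) is that the chains governing the problems $(k,d)$ and $(d,k)$ have the same law, whence
\begin{equation}\label{rec}
v_{k,d}(t)=v_{d,k}(t)\qquad\mbox{for all } k,d\in[0,\infty],\ t>0 .
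\end{equation}
For finite parameters we prove three further results.
\begin{itemize}
\item The value $v_{k,d}(t)$ and its limit $v_{k,d}$ as $t\to\infty$ have explicit forms, and (\ref{rec}) is the only identity among the functions $v_{k,d}(\cdot)$ (Theorem 3).
\item For integer $d$ we have $w_n(k,d)\to v_{k,d}$ (Theorem 4). Hence $w_n(k,d)$ and $w_n(d,k)$ have the same limit for all integers $k,d\ge0$.
\item For every convex polygon $K$ and every marked edge, $\liminf w_n(k,K)\geq v_{k,2}$, and triangles attain the bound (Theorem 5).
\end{itemize}
For instance, with a fixed horizon one can asymptotically secure the probability $0.4045\ldots$ on any polygon. This sharp constant is the value of the full-information game that ends at the earlier of two uniform times.

The case $\{k,d\}=\{0,1\}$ of (\ref{rec}) is Theorem 6 of the arXiv version of \cite{G}, and we know of no other case in the literature on this coincidence. Later work went in other directions. Gnedin \cite{Obj} and Tamaki \cite{Tam} matched best-choice problems with duration problems by changing the law of the horizon while keeping the kind of information fixed. Tamaki's paper treats, in particular, the limiting horizon problems $(k,0)$ with integer $k$, and their values are not claimed here. Records with a general stick-breaking factor were studied in \cite{Last,Corners}.

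Section 2 proves (\ref{rec}) by showing that the observable chain is determined by the posterior law of a single ratio. Section 3 solves the stopping problem. Section 4 deals with discrete time and with polygons, and Section 5 contains some complements.

\section{Box areas and reciprocity}

{\bf 2.1 Prerequisites.} We write $E,E_i$ for standard exponential variables, $U$ for a standard uniform variable, and $\gamma_\alpha$ for a standard gamma variable of shape $\alpha$, with $\gamma_0=0$. For $0<a<\infty$ the variable $B_a$ has the beta$(1,a)$ law, and we set $B_0=1$, $B_\infty=E$. Variables of these kinds that occur in one formula are independent, even when their indices are equal.

The {\it box-area chain} of \cite{G} is the Markov chain on $[0,\infty)$ with transitions
\begin{equation}\label{box}
a\to(a-E)_+U .
\end{equation}
Its positive states after the start at $a$ are the areas north-east of the successive upper records of a unit PPP in a rectangle of area $a$. Let $p_i(a)$ be the probability of exactly $i$ such records. With $h_n=1+\ldots+1/n$,
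$$p_0(a)=e^{-a},\qquad p_1(a)=e^{-a}\int_0^a\frac{e^x-1}{x}\,\dd x=\sum_{n\geq1}(-1)^{n-1}h_n\frac{a^n}{n!}\,.$$

\medskip\noindent
{\bf 2.2 The models.} The horizon $V$ has the law of $B_k$ and is independent of everything else. The observer learns $V$ only on reaching it. Put $T(s)=1-s$ for $k<\infty$ and $T(s)=1$ for $k=\infty$.

{\it Integer $d$.} Cut $[0,t]$ at $d$ independent uniform points into pieces of unknown lengths $H_0,\ldots,H_d$. Each strip $[0,\infty)\times[0,H_i]$ carries an independent unit PPP. The strips are scanned together from left to right, and for each atom the observer learns its coordinates and the number of its strip. A {\it record} is an atom of strip $0$ which is higher than all earlier atoms of that strip. The aim is to stop at the last record before $V$.

Let $m_i(s)$ be the greatest height seen in strip $i$ up to time $s$, or $0$ if there is none. Define the hidden {\it gap} and the observable {\it corange} by
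$$D(s)=H_0-m_0(s),\qquad Y(s)=t-\sum_{i=0}^d m_i(s).$$
The pair $(0,0)$ gives the full-information problem and $(1,0)$ gives the VC-problem. The pair $(0,1)$ gives the HC-problem, once strip $1$ is turned upside down and placed on top of strip $0$.

{\it Non-integer $d$.} The other strips are replaced by a process $W$. Start from $(D(0),W(0))=(tB_d,\,t-tB_d)$, with the same $B_d$ in both places. From then on the components evolve independently: $D$ jumps at rate $D$ to $DU$, and $W$ jumps at rate $W$ to $WU^{1/d}$. (The latter is the beta stick-breaking process of \cite{Last}.) Records are the jumps of $D$. The observer sees $Y=D+W$ and is told which component has jumped.

{\it Infinite $d$.} There is only strip $0$, its height is $tE$, and only the record times are observed. The gap $D$ is as above, and we put $Y(s)=t/(1+st)$.

In all cases let $\sigma_0=0$, let $\sigma_1<\sigma_2<\ldots$ be the record times, and let $L$ be the number of records before $V$. Let $\F_j$ be the information of the observer at time $\min(\sigma_j,V)$. The true and the observable box areas are
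$$A_j=(V-\sigma_j)_+\,D(\sigma_j),\qquad Z_j=T(\sigma_j)\,Y(\sigma_j)\,1_{\{\sigma_j<V\}} .$$
The sequence $(Z_j)$ is nonincreasing and $Z_0=t$. A policy is an $(\F_j)$-stopping time $\tau\geq1$, and $v_{k,d}(t)=\sup_\tau\Pp(\tau=L)$.

\begin{lemma}
Given $\F_j$, the variable $A_j$ is distributed as $zB_kB_d$ with $z=Z_j$.
\end{lemma}
{\it Proof.} Given $V>s$, the ratio $(V-s)/T(s)$ has the law of $B_k$. As $V$ is independent of the rest, it remains to show that after each observation the posterior law of $D/Y$ is that of $B_d$.

Let $d$ be an integer. The atoms arrive at the total rate $t$, whatever the $H_i$, and each is uniform on the disjoint union of the intervals $[0,H_i]$. The likelihood is therefore constant on the set $\{H_i\geq m_i,\ 0\le i\le d\}$ and zero outside it. So the vector $(H_i-m_i)$ is uniform on the simplex of nonnegative vectors with sum $Y$, as required.

For non-integer $d$ we use induction over the jumps. Suppose that $(D,W)/Y$ is Dirichlet$(1,d)$. The waiting time has rate $Y$ and carries no information. Given that $D$ jumps, the proportions before the jump are Dirichlet$(2,d)$. Given that $W$ jumps, they are Dirichlet$(1,d+1)$. In either case, splitting the jumping component into its retained and lost parts gives a Dirichlet$(1,d,1)$ vector whose last entry is the lost part. The observer sees this entry. The relative proportions of the other two are independent of it and are again Dirichlet$(1,d)$.

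For $d=\infty$ suppose that $D$ is exponential with rate $\lambda$. A period of length $u$ without records changes the rate to $\lambda+u$. A record first size-biases the law to that of $\gamma_2/\lambda$ and then multiplies by $U$, which restores the exponential law. Hence the rate at time $s$ is $s+1/t$. $\Box$

\medskip\noindent
{\bf 2.3 Characterisation.} Let $B$ be a positive random variable with finite moments $\mu_n=\E B^n$. A {\it $B$-scheme of size $t$} consists of filtrations $\F_j\subset{\cal G}_j$ and sequences $(A_j)$, $(Z_j)$ with the following properties.
\begin{itemize}
\item[(a)] $(A_j)$ is a Markov chain relative to $({\cal G}_j)$, with transitions (\ref{box}).
\item[(b)] $(Z_j)$ is $(\F_j)$-adapted, $0\le Z_j\le t$ and $Z_0=t$.
\item[(c)] Given $\F_j$, the variable $A_j$ is distributed as $zB$ with $z=Z_j$.
\end{itemize}
No Markov property of $(Z_j)$ is assumed, and the nature of the observations is arbitrary.

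\begin{theorem}
In a $B$-scheme, $(Z_j)$ is a Markov chain relative to $(\F_j)$. Its law depends only on $t$ and on the law of $B$.
\end{theorem}
{\it Proof.} For $n\geq1$ let $M_n(a)=\E[((a-E)_+U)^n]\le a^n$. Using (c) at step $j+1$, then (a), and then (c) at step $j$, we obtain
$$\mu_n\,\E[Z_{j+1}^n\,|\,\F_j]=\E[A_{j+1}^n\,|\,\F_j]=\E[M_n(A_j)\,|\,\F_j]=\E M_n(zB)\big|_{z=Z_j}.$$
A distribution on $[0,t]$ is determined by its moments. So the conditional law of $Z_{j+1}$ given $\F_j$ is a function of $Z_j$, and this function is specified by the law of $B$. $\Box$

\medskip\noindent
{\large Remark.} Condition (c) is an intertwining relation of the kind studied by Rogers and Pitman \cite{RP}. The idea of identifying the chain by a uniqueness argument comes from \cite{G}, where it is applied to Markov chains with prescribed distributions of record counts.

\medskip\noindent
{\bf 2.4 The reciprocity law.} From now on $B=B_kB_d$ and $q_i(z)=\E p_i(zB)$.

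\begin{theorem}
For all $k,d\in[0,\infty]$ and $t>0$, the sequence $(Z_j)$ is a Markov chain which has the same law in the models $(k,d)$ and $(d,k)$. Moreover, $v_{k,d}(t)=v_{d,k}(t)$.
\end{theorem}
{\it Proof.} Let ${\cal G}_j$ be generated by $\F_j$, $V$ and $D(0),D(\sigma_1),\ldots,D(\sigma_j)$, together with $\sigma_1,\ldots,\sigma_j$. From the gap $D$, the next record comes after time $E/D$ and leaves the gap $DU$. This gives (a). Property (b) is clear and (c) is Lemma 1. Thus both models are $B$-schemes with the same $B$, and Theorem 1 applies. By (a) and (c),
\begin{equation}\label{post}
\Pp(L=j+i\,|\,\F_j)=q_i(Z_j)\qquad\mbox{on } \{Z_j>0\}=\{L\geq j\}.
\end{equation}
Both problems therefore amount to stopping the same Markov chain with the same reward $q_0(z)1_{\{z>0\}}$. $\Box$

\medskip
By (\ref{post}) the equivalence extends to any bounded reward that depends on the number of records following the selected one.

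\section{Probability of the best choice}

In this section $k,d<\infty$. Put $\delta=q_0-q_1$ and $\vartheta=z\,\dd/\dd z$, and define
$$\omega(z)=z^{k+d+1}e^z,\qquad \psi(z)=\E\exp(-\gamma_{k+1}\gamma_{d+1}/z),\qquad \phi=\psi/\omega,$$
$$\Lo g=(\vartheta+k)(\vartheta+d)g+z\vartheta g=z^2\omega^{-1}(\omega g')'+kd\,g .$$
The moments of $B$ satisfy
\begin{equation}\label{mom}
\mu_0=1,\qquad \frac{\mu_n}{\mu_{n-1}}=\frac{n^2}{(n+k)(n+d)}\,.
\end{equation}
The entire functions $q_0$ and $q_1$ have the Taylor coefficients $(-1)^n\mu_n/n!$ and $(-1)^{n-1}h_n\mu_n/n!$, where $h_0=0$. Comparing coefficients gives
\begin{equation}\label{ode}
(\Lo+z)q_0=kd,\qquad(\Lo+z)q_1=zq_0 .
\end{equation}

\medskip\noindent
{\bf 3.1 The threshold.} We first show that the monotone case of optimal stopping holds.

\begin{lemma}
There is $t_*\in(0,\infty)$ such that $\delta>0$ on $[0,t_*)$ and $\delta<0$ on $(t_*,\infty)$.
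\end{lemma}
{\it Proof.} For $0<\epsilon<1$,
$$\int_0^\infty z^{-\epsilon}\delta(z)\,\dd z=\E[B^{\epsilon-1}]\int_0^\infty a^{-\epsilon}(p_0(a)-p_1(a))\,\dd a .$$
Since $p_1(a)\sim1/a$ at infinity, this is negative for small $\epsilon$. Hence $\delta$ takes negative values.

Write $e^zq_0=\sum a_nz^n/n!$ and $e^z\delta=\sum c_nz^n/n!$. Then $a_n=\E(1-B)^n\in[0,1]$ and $c_0=1$. We have
$$e^z(\Lo+z)(e^{-z}g)=(\vartheta+k)(\vartheta+d)g-z(\vartheta+k+d)g,$$
so for $n\geq1$ equations (\ref{ode}) become
\begin{align*}
(n+k)(n+d)a_n&=n(n-1+k+d)a_{n-1}+kd,\\
(n+k)(n+d)c_n&=n(n-1+k+d)c_{n-1}+r_n,\qquad r_n:=kd-na_{n-1}.
\end{align*}
Suppose $r_n\le0$. Then $n\geq kd$, and the first recursion gives $(n+k)(n+d)a_n\geq(n+k+d)kd$. Also
$$(n+1)(n+k+d)-(n+k)(n+d)=n+k+d-kd\geq0 .$$
It follows that $(n+1)a_n\geq kd$, that is, $r_{n+1}\le0$.

Let $m$ be the first index with $c_m\le0$. It exists because $\delta$ takes negative values. By the second recursion $r_m\le0$. Hence $r_n\le0$ and $c_n\le0$ for all $n\geq m$. The function $z^{-m}e^z\delta(z)$ is then strictly decreasing on $(0,\infty)$, and the claim follows. $\Box$

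\medskip\noindent
{\bf 3.2 The mean number of visits.} Define
$${\cal U}f(t)=\phi(t)\int_0^t\frac{\dd x}{\omega(x)\phi(x)^2}\int_0^xf(a)\psi(a)\frac{\dd a}{a}\,.$$

\begin{lemma}
{\rm (i)} If $g$ is entire, $g(0)=0$ and $\Lo g=zf$, then $g={\cal U}f$ and
\begin{equation}\label{wr}
\omega(x)\big(g'(x)\phi(x)-g(x)\phi'(x)\big)=\int_0^xf(a)\psi(a)\frac{\dd a}a\,.
\end{equation}
{\rm (ii)} For bounded measurable $f$ we have $\E\sum_{j=1}^Lf(Z_j)={\cal U}f(t)$.
\end{lemma}
{\it Proof.} (i) Integration by parts gives $(\vartheta+\alpha)\E\,u(z\gamma_\alpha)=\alpha\,\E\,u(z\gamma_{\alpha+1})$ for a smooth bounded $u$ with bounded derivative. Applying this twice to $\Psi(z)=\psi(1/z)$ yields $(\vartheta+k+1)(\vartheta+d+1)\Psi=-\Psi'$. In terms of $\psi$ this reads
$$z^2\psi''-z(z+k+d+1)\psi'+(k+1)(d+1)\psi=0,$$
which is the equation $\Lo\phi=0$. Hence the left side of (\ref{wr}) has the derivative $f\psi/x$. That side equals
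$$\psi g'-\psi'g+\psi g\,\big(1+(k+d+1)/x\big).$$
It vanishes as $x\to0$, because $\psi\to0$, $x\psi'\to0$ and $g=O(x)$. This proves (\ref{wr}).

Now divide (\ref{wr}) by $\omega\phi^2$ and integrate. There is no boundary term at $0$. Indeed, $\psi(x)\geq e^{-1}\Pp(\gamma_{k+1}\le x,\ \gamma_{d+1}\le1)$, so $g/\phi=O(x^{d+1})$.

(ii) In a rectangle of width $1$ and height $a$, an atom at time $s$ and at distance $y$ from the top is a record with probability $e^{-sy}$. So for $n\geq0$
$$\E\Big[\sum_{j=1}^LA_j^n\,\Big|\,A_0=a\Big]=\int_0^1\!\!\int_0^ae^{-sy}(1-s)^ny^n\,\dd y\,\dd s=n!\sum_{m>n}\frac{(-1)^{m-n-1}a^m}{m\cdot m!}\,.$$
By Lemma 1, applied both to $A_0$ and to the $A_j$,
$$g(t):=\E\sum_{j=1}^LZ_j^n=\frac{n!}{\mu_n}\sum_{m>n}\frac{(-1)^{m-n-1}\mu_mt^m}{m\cdot m!}\,.$$
From (\ref{mom}) we get $\Lo g=z^{n+1}$, and (i) gives the assertion for $f(a)=a^n$. Both sides of the assertion are integrals of $f$ against finite measures on $(0,t]$. These measures have the same moments, so they coincide. $\Box$

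\medskip\noindent
{\bf 3.3 The value.}

\begin{theorem}
Let $k,d<\infty$. It is optimal to stop at the first record with $Z_j\le t_*$. The value is $v_{k,d}(t)=q_1(t)$ for $t\le t_*$, and
\begin{equation}\label{vt}
v_{k,d}(t)=\phi(t)\left(\frac{q_1(t_*)}{\phi(t_*)}+v_{k,d}\int_{t_*}^t\frac{\dd x}{\omega(x)\phi(x)^2}\right)\qquad\mbox{for } t>t_*,
\end{equation}
where
\begin{equation}\label{vinf}
v_{k,d}=\int_0^\infty\delta(a)_+\,\psi(a)\frac{\dd a}a=\omega(t_*)\big(q_1'(t_*)\phi(t_*)-q_1(t_*)\phi'(t_*)\big).
\end{equation}
The constant $v_{k,d}$ is the limit of $v_{k,d}(t)$ as $t\to\infty$, and it is strictly decreasing in each parameter. The function $v_{k,d}(\cdot)$ determines the unordered pair $\{k,d\}$.
\end{theorem}
{\it Proof.} For any policy,
\begin{equation}\label{tel}
1_{\{\tau=L\}}=\sum_{j\geq\tau}\big(1_{\{L=j\}}-1_{\{L=j+1\}}\big).
\end{equation}
By (\ref{post}) and Lemma 3(ii),
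$$\Pp(\tau=L)=\E\sum_{j=\tau}^L\delta(Z_j)\le\E\sum_{j=1}^L\delta(Z_j)_+={\cal U}\delta_+(t).$$
Since $(Z_j)$ is nonincreasing, Lemma 2 shows that the stated policy achieves equality. By (\ref{ode}) we have $\Lo q_1=z\delta$, so Lemma 3(i) gives ${\cal U}\delta=q_1$ and the second equality in (\ref{vinf}). Splitting the outer integral in ${\cal U}\delta_+$ at $t_*$ gives (\ref{vt}). As $t\to\infty$ we have $\psi(t)\to1$ and $\int_{t_*}^t\omega\sim\omega(t)\to\infty$, which gives the limit.

Let $\tilde d>d$, and mark with a tilde the functions belonging to $(k,\tilde d)$. Take $C$ with the beta$(d+1,\tilde d-d)$ law. Then $B_dC$ has the law of $B_{\tilde d}$, and $\gamma_{\tilde d+1}C$ has the law of $\gamma_{d+1}$. Hence $\tilde\delta(a)=\E\delta(aC)$ and $\E\tilde\psi(a/C)=\psi(a)$. Therefore
$$v_{k,\tilde d}=\int_0^\infty\big(\E\delta(aC)\big)_+\tilde\psi(a)\frac{\dd a}a<\int_0^\infty\E\big[\delta(aC)_+\big]\tilde\psi(a)\frac{\dd a}a=v_{k,d}.$$
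The inequality is strict because for $a>t_*$ the variable $\delta(aC)$ takes both signs. Monotonicity in $k$ follows by symmetry.

Finally, $v_{k,d}(t)=\mu_1t-\frac34\mu_2t^2+\ldots$ for small $t$. By (\ref{mom}) this determines $(k+1)(d+1)$ and $(k+2)(d+2)$, hence $k+d$ and $kd$. $\Box$

\medskip\noindent
{\large Examples.} For $d=0$ we have $\phi(z)=\int_z^\infty e^{-x}x^{-k-1}\dd x$. With $k=0$ and $k=1$, formulas (\ref{vt}) and (\ref{vinf}) then reduce to those of \cite{G}. Some approximate values are
$$\begin{array}{c|cccc}
\{k,d\}&\{0,0\}&\{0,1\}&\{0,2\}&\{1,1\}\\ \hline
t_*&0.804&2.120&3.69&7.03\\
v_{k,d}&0.5802&0.4352&0.4045&0.317
\end{array}$$

\section{Unknown shift in discrete time}

{\bf 4.1 Setup.} Let $k<\infty$. Number the facets of $K$ by $0,\ldots,m$, the marked one being $0$. Let $\ell_i$ be the signed distance to the hyperplane of facet $i$, positive inside $K$, multiplied by the ratio of the $(d-1)$-volume of that facet to the volume of $K$. Then
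$$\Pp(\ell_i(\xi_1)\le x)=x+O(x^2)\quad(x\downarrow0),\qquad \sum_{i=0}^m\ell_i\equiv d,\qquad\sum_{i=0}^m\nabla\ell_i=0 .$$
Define the gaps $G_i(j)=\min_{r\le j}\ell_i(\xi_r)$. Let $R_j$ be the event that $j$ is a record index, meaning $\ell_0(\xi_j)=G_0(j)$. This event is observable and has probability $1/j$. We need three facts.

First, fix $I\subset\{1,\ldots,m\}$ and numbers $\beta_i\in(0,1]$, $i\in I$. Given $R_j$, as $j\to\infty$,
\begin{equation}\label{lim1}
\Big(jG_0(j),\ \big(j\beta_iG_i(\lfloor\beta_ij\rfloor)\big)_{i\in I}\Big)\ \stackrel{d}{\longrightarrow}\ \big(E_0,(E_i)_{i\in I}\big).
\end{equation}
To see this, consider the event that the first component lies in $\dd x$ and the others exceed given levels $x_i$. Its conditional probability is $j$ times the probability that $\ell_0(\xi_j)\in\dd x/j$ and that the sample points avoid the corresponding layers along the facets. These layers have width $O(1/j)$ and overlap in volume $O(j^{-2})$. So the probability tends to $\exp(-x-\sum x_i)\,\dd x$.

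Second, let $\nu_j$ be the number of records with indices in $(j,N]$, and put
$$\Delta_{n,j}(g)=\E\big[1_{\{N\geq j\}}(1_{\{\nu_j=0\}}-1_{\{\nu_j=1\}})\,\big|\,G_0(j)=g\big].$$
Suppose $j/n\to s\in(0,1)$ and $jg\to x$. Given $V>s$, the number of later points with $\ell_0(\xi_r)<g$ is asymptotically Poisson with mean $(V-s)x/s$, and these points come in random order. Hence
\begin{equation}\label{lim2}
\Delta_{n,j}(g)\to\Delta_s(x):=\E\big[(p_0-p_1)((V-s)x/s);\ V>s\big].
\end{equation}
By the definition of $\delta$,
\begin{equation}\label{av}
\E\Delta_s(yB_d)=(1-s)^k\,\delta((1-s)y/s).
\end{equation}

Third, for $f\geq0$,
\begin{equation}\label{mix}
\int_0^1(1-s)^k\,\E f\Big(\frac{1-s}{s}\,\gamma_{d+1}\Big)\frac{\dd s}s=\int_0^\infty f(a)\psi(a)\frac{\dd a}a\,.
\end{equation}
This follows on substituting $a=(1-s)\gamma_{d+1}/s$, since $\E(1+\gamma_{d+1}/a)^{-k-1}=\psi(a)$. Identities (\ref{av}) and (\ref{mix}) hold for every finite value of the parameter $d$, whatever the dimension of $K$.

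\medskip\noindent
{\bf 4.2 A lower bound.} Call the weights $(\beta_i)_{i\in I}$ {\it balanced} if the vectors $b_i=\beta_i\nabla\ell_i$ have the sum $b:=-\nabla\ell_0$. For such weights put
$$S(g)=\{y:\langle b_i,y\rangle\le g_i,\ i\in I\},\qquad\Phi(g)=\max_{y\in S(g)}\langle b,y\rangle .$$
Whenever $S(g)$ is nonempty, $\Phi(g)\le\sum g_i$ and
\begin{equation}\label{equi}
\Phi\big(g+(\langle b_i,x\rangle)_{i\in I}\big)=\Phi(g)+\langle b,x\rangle .
\end{equation}
By linear programming duality, $\Phi$ is a minimum of finitely many linear forms with nonnegative coefficients. On the positive orthant it is thus continuous, nonnegative, nondecreasing and homogeneous.

\begin{lemma}
Suppose that for some balanced weights and some independent random variable $\eta\geq0$ the sum $\Phi((E_i)_{i\in I})+\eta$ has the law of $\gamma_r$. Then $\liminf w_n(k,K)\geq v_{k,r}$.
\end{lemma}
{\it Proof.} Let $t_*$ and $\delta$ correspond to the pair $(k,r)$. Put
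$$\widehat Y_j=G_0(j)+\Phi\big((\beta_iG_i(\lfloor\beta_ij\rfloor))_{i\in I}\big)+\eta/j ,$$
where $\eta$ is drawn once, before the observation starts. By (\ref{equi}), $\widehat Y_j$ does not change if the $\xi$'s are replaced by the $X$'s, so it is observable. It is also nonincreasing in $j$.

Fix $\epsilon>0$ and stop at the first record index $j>\epsilon n$ with $(n-j)\widehat Y_j\le t_*$. All later records satisfy this condition too. So by the telescoping (\ref{tel}), the winning probability under every $\theta$ equals
$$\sum_{\epsilon n<j\le n}\frac1j\,\E\big[\Delta_{n,j}(G_0(j))\,1_{\{(n-j)\widehat Y_j\le t_*\}}\,\big|\,R_j\big].$$
By (\ref{lim1}), given $R_j$ the pair $(jG_0(j),j\widehat Y_j)$ converges in law to $(E_0,E_0+\gamma_r)$. The ratio of these two components has the law of $B_r$ and is independent of the second one. By (\ref{lim2}), (\ref{av}) and bounded convergence, the sum tends to
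$$\int_\epsilon^1(1-s)^k\,\E\,\delta_+\Big(\frac{1-s}s\,\gamma_{r+1}\Big)\frac{\dd s}s\,.$$
As $\epsilon\to0$ this tends to $v_{k,r}$, by (\ref{mix}) and (\ref{vinf}). Randomisation can be avoided: the winning probability does not involve $\theta$, so for each $n$ we may freeze $\eta$ at a value which does at least as well as the average. $\Box$

\medskip\noindent
{\bf 4.3 The simplex.}

\begin{theorem}
For every real $k\geq0$ and integer $d\geq0$ we have $w_n(k,d)\to v_{k,d}$ as $n\to\infty$.
\end{theorem}
{\it Proof.} Let $d\geq1$. For a simplex the weights $\beta_1=\ldots=\beta_d=1$ are balanced, and $\Phi(g)=\sum g_i$. Lemma 4 with $\eta=0$ gives $\liminf w_n(k,d)\geq v_{k,d}$.

For the upper bound, put $\theta_i=\langle\nabla\ell_i,\theta\rangle$ and give $\theta$ the uniform prior on the simplex $\{\theta_i\le M,\ 0\le i\le d\}$. The observable event
$$\Omega_M=\{\ell_i(X_1)\le M,\ 0\le i\le d\}$$
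has probability at least $(1-d/M)^d$ for $M>d$. On this event, the posterior after $j$ observations is uniform on the simplex $\{\theta_i\le\min_{r\le j}\ell_i(X_r),\ 0\le i\le d\}$. Hence the posterior law of $G_0(j)$ is that of $Y_jB_d$, where $Y_j=\sum_{i=0}^dG_i(j)$ is observable. Put $\overline\Delta_{n,j}(y)=\E\Delta_{n,j}(yB_d)$.

The best of the $N$ points has index at most $\epsilon n$ with probability at most $\E\min(1,\epsilon/V)$. A win with $\tau>\epsilon n$ requires exactly one record in $[\tau,N]$, and the indicator of this event telescopes as in (\ref{tel}). Condition the $j$th term on $X_1,\ldots,X_j$ and take its positive part. The Bayes winning probability of any policy is then at most
$$\Pp(\Omega_M^c)+\E\min(1,\epsilon/V)+\sum_{\epsilon n<j\le n}\frac1j\,\E\big[\overline\Delta_{n,j}(Y_j)_+\,\big|\,R_j\big].$$
The last sum does not depend on the prior. Letting $M\to\infty$, we see that the last two terms bound $w_n(k,d)$. By (\ref{lim1})--(\ref{mix}), the sum has a limit not exceeding $v_{k,d}$. It remains to let $\epsilon\to0$.

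For $d=0$ we may take the sample uniform on $[0,1]$ and minimise. The gap $G_0(j)$ is then observed. Both arguments apply with $\widehat Y_j=Y_j=G_0(j)$, and no prior is needed. $\Box$

\medskip\noindent
{\bf 4.4 Polygons.} For a polygon with $m+1$ edges, adding up all the gaps would only give the bound $v_{k,m}$. In fact the number of edges is immaterial.

\begin{theorem}
For every real $k\geq0$, every convex polygon $K$ and every marked edge,
$$\liminf_{n\to\infty}w_n(k,K)\geq v_{k,2}=v_{2,k}.$$
Equality holds for triangles.
\end{theorem}
{\it Proof.} The last claim is part of Theorem 4. For the first we verify the hypothesis of Lemma 4 with $r=2$.

The set of $\beta\in[0,1]^m$ with $\sum\beta_i\nabla\ell_i=-\nabla\ell_0$ is compact and contains $(1,\ldots,1)$. Choose $\beta$ in this set with the least sum of coordinates, and let $I$ be its support. No nontrivial nonnegative combination of the $b_i$, $i\in I$, vanishes, since otherwise the sum could be reduced. By separation there is a vector $u$ with $\langle b_i,u\rangle<0$ for all $i\in I$.

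If the $b_i$ are collinear, they all point the same way. Then $I$ is a singleton, $\Phi(g)=g$, and we take $\eta$ exponential. Suppose now that the $b_i$ span the plane.

For any $g\in\mathbb R^I$, the convex set $S(g)$ contains a ray in the direction $u$, and $\langle b,y\rangle\to-\infty$ along this ray. So for every $w\geq0$ the chord
$$\{y\in S(g):\langle b,y\rangle=\Phi(g)-w\}$$
is nonempty. It is bounded, because on it the numbers $\langle b_i,y\rangle$ are bounded above and have a fixed sum. By convexity, its length $f_g(w)$ is a nonnegative concave function on the whole half-line $[0,\infty)$.

Write $g\in\mathbb R^I$ uniquely as $g=g^0-(\langle b_i,y\rangle)_{i\in I}$. Here $y\in\mathbb R^2$, and $g^0$ lies in a fixed subspace $\cal C$ complementary to the plane of vectors $(\langle b_i,y\rangle)_{i\in I}$. Then $g\geq0$ if and only if $y\in S(g^0)$, and by (\ref{equi})
$$\Phi(g)=\Phi(g^0)-\langle b,y\rangle,\qquad\sum g_i=\sum g_i^0-\Phi(g^0)+\Phi(g).$$
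Changing variables in the density $\exp(-\sum g_i)$ shows that $\Phi((E_i))$ has the density $e^{-w}\rho(w)$, where
$$\rho(w)={\rm const}\cdot\int_{\cal C}\exp\Big(\Phi(g^0)-\sum g_i^0\Big)f_{g^0}(w)\,\dd g^0 .$$
If ${\cal C}=\{0\}$ the integral is a single term. As a mixture of nonnegative concave functions on the half-line, $\rho$ is concave and nondecreasing. It is finite almost everywhere, hence everywhere.

For the Laplace transform $\widehat\rho$, two integrations by parts give
$$\lambda^2\widehat\rho(\lambda)=\rho(0+)\lambda+\rho'(\infty)+\int_{(0,\infty)}(1-e^{-\lambda w})\,(-\dd\rho'(w)).$$
This function is positive and has a completely monotone derivative. Its reciprocal is therefore completely monotone \cite[Section XIII.4]{Fel}. Since $\widehat\rho(1)=1$, Bernstein's theorem provides a random variable $\eta\geq0$ with
$$\E e^{-z\eta}=\frac1{(1+z)^2\,\widehat\rho(1+z)}\,,\qquad z\geq0 .$$
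The Laplace transform of $\Phi((E_i))$ is $\widehat\rho(1+z)$. So, with $\eta$ independent, $\Phi((E_i))+\eta$ has the transform $(1+z)^{-2}$, which is that of $\gamma_2$. $\Box$

\section{Complements}

{\bf 5.1 Infinite parameters.} The model $(0,\infty)$ is the no-information problem for Poisson arrivals with an exponential prior on their rate, studied by Bruss \cite{Bruss}. The model $(\infty,0)$ is the full-information problem with an exponential horizon, a continuous analogue of the geometric case in \cite{Por}. Both are known to lead to the constant $e^{-1}$, and by Theorem 2 they are the same stopping problem. Likewise, Petruccelli's problem with an exponential horizon, which is $(\infty,1)$, is equivalent to $(1,\infty)$. The latter is a Poisson version of the no-information problem with a uniform horizon of Presman and Sonin \cite{PS}.

\medskip\noindent
{\bf 5.2 A distributional identity.} For finite $k,d$, with $V$ distributed as $B_k$, the law of
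$$(1-UV)\,\frac{E+\gamma_d/U}{V}$$
has the density $q_0(a)\psi(a)/a$ and is therefore symmetric in $k$ and $d$. Indeed, put $s=UV$ and $x=UE$, so that the variable equals $(1-s)(x+\gamma_d)/s$. Given $V$, the pair $(s,x)$ has the density $s^{-1}e^{-x}p_0((V-s)x/s)$ on $0<s<V$, $x>0$. Averaging as in (\ref{av}) and applying (\ref{mix}) gives the claim. The case $\{k,d\}=\{0,1\}$ is the first of the exponential-uniform identities for the VC- and HC-problems in \cite{G}.

\medskip\noindent
{\bf 5.3 Higher dimensions.} We have not decided whether the simplex is least favourable among polytopes of dimension $d\geq3$. Lemma 4 holds in every dimension. However, the proof of Theorem 5 uses the concavity of chord lengths, and volumes of sections need not be concave in higher dimensions.

\end{document}
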